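# Deterministic handedness of chiral modes at exceptional points in exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an exceptional point fixes the handedness of an exciton-polariton vortex. For every topological charge, a single incoherent pump can place the modes that condense first at an exact exceptional point. We find an exact Lyapunov function for the nonlinear competition of these modes, which excludes limit cycles and chaos at any interaction strength. It yields a sharp criterion for the full two-dimensional condensate–reservoir equations near threshold. A random seed grows into the prescribed vortex with probability one if the net gain is below $3.908\ldots/\sqrt{1+\alpha^2}$ times the one-way coupling of the modes, where $\alpha$ is the ratio of nonlinear frequency shift to gain saturation. At higher gain the opposite vortex also forms with positive probability.

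*Introduction.* At an exceptional point (EP) of an open resonator, two complex eigenvalues merge together with their modes. The remaining mode is chiral [1]. This has been observed in a microwave cavity [2] and used to make microlasers circulate in one direction [3,4].

In exciton-polariton condensates the pump supplies both the confinement and the gain, so EPs can be reached by shaping it [5]. Gao *et al.* [6] brought two dipole modes close to an EP and observed a charge-one vortex whose sign was the same in every realisation. They also observed a state with three separate cores. Their explanation rests on the linear eigenmode, whereas the final state of a condensate is selected by nonlinear saturation.

Later work shows that this distinction matters. Longhi and Feng [7] found that a semiconductor ring laser at an EP becomes bistable above a second pump threshold, and that it can oscillate when detuned from the EP. Muñoz de las Heras and Carusotto [8] mapped a similar bistability numerically. Trapped polariton doublets support limit cycles [9]. Recently, Osipov *et al.* [10] obtained polariton EPs through spin relaxation, and found both vortex selection and bistability in simulations. Qin *et al.* [11] selected the winding of a condensate triad with a control beam. Stationary solutions, linear stability and sampled trajectories cannot exclude further attractors. To our knowledge, it has not been proved that an EP makes the handedness certain.

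Here we prove this for every charge and find the range of gain in which it holds. A bistability threshold is expected from Refs. [7,8]. What is new is that it is the only obstruction, and that the conclusion holds for the full field equations. All results are analytical. Technical steps are given in the Supplemental Material (SM) below.

*Resonator.* We use the same model as Ref. [6], introduced in Ref. [12], with $\hbar=2m=1$:

$$
\begin{aligned}
i\partial_t\psi&=\Big[-\nabla^2+g_c|\psi|^2+g_Rn+\tfrac i2(Rn-\gamma_c)\Big]\psi,\\
\partial_tn&=P(\mathbf r)-(\gamma_R+R|\psi|^2)n .
\end{aligned}\tag{1}
$$

The interaction constants $g_c,g_R$ are real, and the rates $R,\gamma_c,\gamma_R$ are positive. The linear modes are eigenfunctions of

$$H=-\nabla^2+cP,\qquad c=(g_R+iR/2)/\gamma_R .$$

A mode with eigenvalue $E$ grows at the rate $\operatorname{Im}E-\gamma_c/2$.

We call a smooth, compactly supported, radial pump $P_0\ge0$ an *$\ell$-resonator*, with $\ell\ge1$, if it meets two conditions.

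(a) The only spectrum of $H$ with $\operatorname{Im}E\ge\gamma_c/2$ is an eigenvalue $E_0=\omega+i\gamma_c/2$ of algebraic multiplicity two, with modes $f(r)e^{\pm i\ell\varphi}$.

(b) The nonlinearity saturates the gain, that is, $\operatorname{Re}\sigma_0>0$, where

$$\sigma_0=i\int\Big(g_c-\frac{cRP_0}{\gamma_R}\Big)|f|^2f^2\,d^2r,\qquad \int f^2\,d^2r=1 .\tag{2}$$

The normalisation is possible because $H$ is complex symmetric and $E_0$ is simple in each angular sector. We set $\alpha=\operatorname{Im}\sigma_0/\operatorname{Re}\sigma_0$.

**Proposition 1.** *An $\ell$-resonator exists for every $\ell\ge1$ and all material constants.*

A wide flat-top spot with a shallow central dip suffices (SM, S1).

One-way coupling is usually obtained by shifting a gain grating against an index grating [4,10]. In Eq. (1) the two are locked together. We use instead the radial variation of the phase of $f$, in the spirit of chiral polariton lenses [13].

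The functions $f^2$ and $\bar f^2$ are linearly independent on $\{P_0>0\}$. Otherwise $f$ would have locally constant phase there. The imaginary part of its eigenvalue equation would then give $P_0\operatorname{Im}c=\gamma_c/2$ throughout that set, which is impossible for a continuous pump of compact support.

Hence there is a smooth complex profile $\xi(r)$, compactly supported in $\{P_0>0\}\setminus\{0\}$, with

$$-ic\int\xi f^2\,d^2r=2,\qquad\int\bar\xi f^2\,d^2r=0 .$$

We take

$$P=P_0+\varepsilon\operatorname{Re}\big[\xi(r)\big(\mu+\kappa e^{2i\ell\varphi}+\rho e^{-2i\ell\varphi}\big)\big],\tag{3}$$

which is non-negative for small $\varepsilon$. Here $\varepsilon\mu>0$ is the net gain, $\varepsilon\kappa>0$ is the one-way coupling, and $\rho$ is a small complex correction. Define

$$k=\frac{\kappa}{\mu\sqrt{1+\alpha^2}},\qquad k_c=\frac{\sqrt{11\sqrt{33}-59}}{8}=0.25587\ldots\tag{4}$$

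A *random seed* is an initial field $\psi(0)$ drawn from any nondegenerate Gaussian law on the Sobolev space $H^2(\mathbb R^2)$, conditioned on $\|\psi(0)\|<\delta$. Stability and convergence refer to the $H^2$ norm, modulo the overall phase.

**Theorem 1.** *Fix an $\ell$-resonator, values $\mu,\kappa>0$ with $k\ne k_c$, and an initial reservoir $n(0)\in H^2$, for example $n(0)=0$. There are $\delta,\varepsilon_0>0$ and $\rho(\varepsilon)=O(\varepsilon)$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(i) The only spectrum of $H$ above threshold is an exact second-order EP, with eigenfunction $fe^{i\ell\varphi}+O(\varepsilon)$.*

*(ii) Equation (1) has an asymptotically stable stationary condensate*

$$\Psi=\sqrt{\varepsilon\mu/\operatorname{Re}\sigma_0}\,\big[fe^{i\ell\varphi}+O(\varepsilon)\big],$$

*with an unsplit core of charge $\ell$ at the origin.*

*(iii) If $k>k_c$, a random seed converges to $\Psi$ with probability one.*

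*(iv) If $k<k_c$, there is a second stable condensate, of charge $-\ell$. Each of the two is reached with positive probability, and the probabilities add to one.*

*Statements (iii) and (iv) survive pump errors and static disorder of $C^2$ size below $\eta\varepsilon$, with $\eta>0$ independent of $\varepsilon$. The condensates are then slightly deformed, and their cores may split.*

Reflecting the pump reverses the handedness.

*Theory.* Near threshold we write

$$\psi\simeq e^{-i\omega t}f\,(z_+e^{i\ell\varphi}+z_-e^{-i\ell\varphi}).$$

To leading order the reservoir is depleted by $RP_0|\psi|^2/\gamma_R^2$. Projecting with $\int fe^{\mp i\ell\varphi}(\cdot)\,d^2r$ gives

$$\dot z_\pm=\varepsilon(Mz)_\pm-\sigma_0\big(|z_\pm|^2+2|z_\mp|^2\big)z_\pm+O(\varepsilon^2|z|+\varepsilon|z|^3+|z|^5),\qquad M=\begin{pmatrix}\mu&\kappa\\ \rho&\mu\end{pmatrix}.\tag{5}$$

Two-mode equations of this form appear in Refs. [9,10]. We justify Eq. (5), including its remainder, in SM, S3.

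The exact restriction of $-i(H-E_0)$ to the perturbed doublet is $\varepsilon[M+O(\varepsilon)]$, and it is smooth in $\varepsilon$ and $\rho$. Its discriminant is $\varepsilon^2[4\kappa\rho+O(\varepsilon)]$. By the implicit function theorem this vanishes at some $\rho=O(\varepsilon)$. Since $\kappa\neq0$, the matrix is then a Jordan block with eigenvector $(1,0)+O(\varepsilon)$. The rest of the spectrum stays below threshold, which proves (i).

We now measure time in units of $1/(\varepsilon\mu)$ and amplitudes in units of $\sqrt{\varepsilon\mu/\operatorname{Re}\sigma_0}$, and absorb a constant phase into $z_+$. Up to $O(\varepsilon)$, the rescaled amplitudes $a,b$ obey

$$
\begin{aligned}
\dot a&=\big[1-\sigma(|a|^2+2|b|^2)\big]a-\sigma k\,b,\\
\dot b&=\big[1-\sigma(|b|^2+2|a|^2)\big]b,\qquad\qquad\sigma=1+i\alpha .
\end{aligned}\tag{6}
$$

**Theorem 2.** *For every real $\alpha$ and every $k>0$, every solution of Eq. (6) converges, modulo phase, to a stationary state. For $k\neq k_c$ these states are hyperbolic, and they are:*

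- *the repelling vacuum;*
- *the stable vortex $(a,b)=(1,0)$;*
- *one unstable state with $|a|>|b|>0$;*
- *for $k<k_c$ only, one stable and one unstable state with $|a|<|b|$.*

*For $k\ne k_c$, this description persists on bounded sets under $C^1$-small phase-invariant perturbations.*

*Proof.* For $b\ne0$ put $w=a/b$, $s=|w|^2$ and $B=|b|^2$. Then

$$\dot w=\sigma\big[B(s-1)w-k\big],\qquad \dot B=2B(1-B-2Bs).\tag{7}$$

On $0<B<1$ define

$$F=\tfrac12B(s-1)^2-2k\operatorname{Re}w+k^2\ln\frac{1-B}{B}.\tag{8}$$

The first of Eqs. (7) reads $\dot w=\sigma\,\partial F/\partial\bar w$. Since $\operatorname{Re}\sigma=1$, the parameter $\alpha$ drops out of $\dot F$:

$$\dot F=2\big|B(s-1)w-k\big|^2+(1-B-2Bs)\Big[B(s-1)^2-\frac{2k^2}{1-B}\Big].$$

On expanding, the terms $2B^2s(s-1)^2$ and $2k^2$ cancel. What remains is a perfect square:

$$\boxed{\ \dot F=\frac{B}{1-B}\,\big|(1-B)(s-1)-2kw\big|^2\ \ge0\ }\tag{9}$$

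This identity forces convergence and makes it robust. The details, including the boundaries $B=0,1$, are in SM, S2. It remains to classify the stationary states.

For $b=0$ there are two. The vacuum is a repeller, since its linearisation has only the eigenvalue $1$. The vortex has eigenvalues $-2$ and $-1\pm i\alpha$, apart from the phase mode.

For $b\ne0$, Eqs. (7) require $w=x$ to be real, with

$$B=\frac1{1+2x^2},\qquad \frac{x(x^2-1)}{1+2x^2}=k.\tag{10}$$

The left side of the second equation is positive only on $(-1,0)$ and $(1,\infty)$. Its derivative is $(2s^2+5s-1)/(1+2s)^2$. There is therefore exactly one root with $x>1$.

On $(-1,0)$ the left side has a single maximum, at $s_c=(\sqrt{33}-5)/4$. There $(1-s_c)/(1+2s_c)=(\sqrt{33}-1)/8$, so the maximum equals $k_c$. For $k<k_c$ we get two more roots, with $s<s_c$ and $s_c<s<1$.

In the variables $(\operatorname{Re}w,\operatorname{Im}w,\ln B)$, the Jacobian at a root is

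$$\begin{pmatrix}X&-\alpha Y&k\\ \alpha X&Y&\alpha k\\-8Bx&0&-2\end{pmatrix},\qquad X=B(3s-1),\quad Y=B(s-1).$$

By Eq. (10), its characteristic polynomial $\lambda^3+C_1\lambda^2+C_2\lambda+C_3$ satisfies

$$
\begin{aligned}
C_1&=4B,\qquad C_3=2(1+\alpha^2)B^3(1-s)(1-5s-2s^2),\\
C_1C_2-C_3&=2B^3\big[(1+\alpha^2)(1-s)(1-s+2s^2)+8(1-2s-2s^2)\big].
\end{aligned}
$$

An eigenvalue on the imaginary axis requires $C_3=0$ or $C_1C_2=C_3>0$. The Routh–Hurwitz criterion then settles the three cases:

- For $s<s_c$, all three quantities are positive. The state is stable.
- For $s_c<s<1$, we have $C_3<0$. The state is hyperbolic and unstable.
- For $s>1$, we have $C_3>0$ and $C_1C_2-C_3<0$. The state is hyperbolic and unstable. ∎

Unstable hyperbolic states attract only a set of measure zero. For $k>k_c$, almost every trajectory of Eq. (5) near the origin therefore ends in the prescribed vortex. SM, S3 transfers this to Eq. (1) and completes the proof of Theorem 1.

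*Conclusion.* We have shown that a single incoherent pump can produce a vortex of any chosen charge at an exact EP, with a handedness that is certain. Near threshold, the condition is

$$\frac{\text{net gain}}{\text{one-way coupling}}<\frac{3.908\ldots}{\sqrt{1+\alpha^2}},$$

and the constant cannot be improved. Interactions narrow this window but never introduce oscillations. Theorem 2 applies equally to ring lasers with one-way coupling and a local cubic nonlinearity.

Mirror symmetry must be broken for this to occur. If Eq. (1) has a mirror axis, every stable vortex has a stable partner of opposite charge. Within this model, the fixed handedness in Ref. [6] thus requires some chiral asymmetry, for instance from the pump combined with the cavity wedge.

Theorem 1 concerns the scalar mean-field model with noise in the initial state. We have not estimated $\varepsilon_0$, and we make no quantitative claim at the pump power of Ref. [6], which was about $1.5$ times threshold.

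Finally, outside the window a weaker seed does little to restore the handedness.

**Proposition 2.** *Let $k<k_c$, and start Eq. (6) from independent centred complex Gaussians $a,b$ of variance $\Delta^2$. As $\Delta\to0$, the opposite vortex is reached with probability $[C+o(1)]/\ln^4(1/\Delta)$. The constant $C$ is finite, and it is positive at least for small $k$.*

The proof is in SM, S4.

## Supplemental Material

We use Agmon's bound [14]: for bounded $\chi$ of compact support,

$$\|\chi(-\nabla^2-E)^{-1}\chi\|\le C|E|^{-1/2},\qquad |E|\ge1,\quad E\notin[0,\infty).$$

### S1. Proof of Proposition 1

Measure lengths in units of the spot radius $W$ and take

$$W^2P_0=h^{-2}\mathbf 1_{r<1}-h\,d(r),\qquad d=r_1^{-2\ell-1}\mathbf 1_{r<r_1}.$$

We fix a small $r_1$ and then let $h\to0$.

Write an eigenvalue as $W^2E=ch^{-2}+\zeta$. Let $u(r)e^{im\varphi}$ be its mode, with $\int|u|^2r\,dr=1$. Its loss is

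$$\Gamma=-\operatorname{Im}\zeta=\operatorname{Im}c\,\Big(h^{-2}\int_1^\infty|u|^2r\,dr+h\int d\,|u|^2r\,dr\Big).$$

**Modes of small loss have bounded energy.** Suppose $\Gamma\le C_0h$. The mass outside the disc is then $O(h^3)$. Put

$$K=\int\big(|u'|^2+m^2|u|^2/r^2\big)r\,dr .$$

We have $\operatorname{Re}\zeta=K+O(h)$ and $m^2\le2K$. Agmon's bound gives $K\le Ch^{-4}$.

Let $Q^2=h^{-2}+K$. In the variable $Q(r-1)\in[0,1]$ the radial equation has uniformly bounded coefficients. Its Cauchy data are therefore controlled by its $L^2$ norm on that interval:

$$|u'(1)|^2+Q^2|u(1)|^2\le CQ^3h^3 .$$

Integrating the derivative of $r^2|u'|^2+(r^2\operatorname{Re}\zeta-m^2)|u|^2$ over $(0,1)$ gives

$$2\operatorname{Re}\zeta\int_0^1|u|^2r\,dr=|u'(1)|^2+(\operatorname{Re}\zeta-m^2)|u(1)|^2+O(h\sqrt K).$$

Hence $K\le C+Ch^3K^{3/2}\le C+ChK$. Thus $K$, $\zeta$ and $m$ stay bounded as $h\to0$.

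**Their losses.** Outside the disc, $u$ is proportional to the modified Bessel function $K_m(qr)$, with $q^2=-ch^{-2}-\zeta$ and $\operatorname{Re}q>0$. For bounded $\zeta$ and $m$, the matching condition is

$$u(1)+\frac{h}{\sqrt{-c}}\,[1+O(h)]\,u'(1)=0 .$$

At $h=0$ this is the Dirichlet condition. Its roots $\zeta=j_{mn}^2$ are simple, where $j_{mn}$ is the $n$th zero of $J_{|m|}$. Each continues to a simple eigenvalue in its sector, and there are no others in a bounded region. First-order perturbation theory gives

$$\Gamma_{mn}=h\big[2\beta j_{mn}^2+\operatorname{Im}c\,\langle d\rangle_{mn}\big]+O(h^2),\qquad\beta=\operatorname{Im}(-c)^{-1/2}>0 .$$

Here $\langle d\rangle_{mn}$ is the average of $d$ in the Dirichlet mode. It is of order $r_1^{2(|m|-\ell)+1}$ as $r_1\to0$.

Apart from $(\pm\ell,1)$, the finitely many modes with $j_{mn}\le j_{\ell1}$ all have $|m|<\ell$. Their brackets diverge as $r_1\to0$. The bracket of $(\pm\ell,1)$ tends to $2\beta j_{\ell1}^2$, which is smaller by a fixed gap than that of every remaining mode.

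Fix $r_1$ small enough that $(\pm\ell,1)$ has the strictly smallest bracket, and choose $C_0$ above that bracket. For small $h$ this doublet has the largest $\operatorname{Im}E$. Choosing $W$ to put it at threshold gives (a).

**Saturation.** As $h\to0$, the pump on the disc tends to $\gamma_c\gamma_R/R$. The rescaled $f$ converges in $L^2$ to a real Dirichlet mode, and also in $L^4$ because $K$ is bounded. Therefore

$$\frac{\sigma_0}{\int|f|^4d^2r}\to\frac{R\gamma_c}{2\gamma_R}+i\Big(g_c-\frac{g_R\gamma_c}{\gamma_R}\Big),$$

which gives (b).

Finally, approximate the steps in $L^2$ by uniformly bounded smooth radial profiles. The resolvents converge in norm. Agmon's bound confines the eigenvalues with $\operatorname{Im}E\ge\gamma_c/4$ to a fixed compact set. So (a) and (b) persist after a slight readjustment of $W$. ∎

### S2. Convergence in Theorem 2

We work modulo the overall phase. The population $N=|a|^2+|b|^2$ obeys $\dot N\le(2+|\sigma|k)N-2N^2$. All large balls are therefore absorbing and forward invariant.

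**Compact invariant sets lie in $B<1$.** Since $\dot B\le2B(1-B)$, an orbit with $B>1$ is unbounded in the past. If an orbit bounded for all times has $B=1$ at some instant, the same inequality forces $B\equiv1$ at all earlier times. Then $a\equiv0$, which contradicts $\dot a=-\sigma kb$.

**$F$ increases strictly off stationary states.** Suppose $\dot F=0$ on a time interval. By Eq. (9), $w=x$ is real and $B=1-2kx/(x^2-1)$. Equations (7) become

$$\dot x=q(x)\equiv x^3-2kx^2-x-k,\qquad\dot B=-\frac{4Bx\,q(x)}{x^2-1}.$$

Differentiating the constraint on $B$ gives

$$q(x)\,(2x^3-3kx^2-2x+k)=0 .$$

So $x$ takes finitely many values. It is therefore constant, and so is $B$.

**Limit sets.** A compact invariant set is *internally chain transitive* if any two of its points can be joined, within it, by long orbit segments with arbitrarily small jumps. We use four standard facts [15,16].

1. Limit sets of bounded orbits have this property.
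2. Such a set lies in any attractor whose basin it meets. The same holds for repellers under time reversal.
3. If a continuous function on such a set is strictly monotone along orbits, except at finitely many equilibria, the set is one equilibrium.
4. The property passes to Hausdorff limits when the flows converge.

Let $\Omega$ be such a set for Eq. (6). If it contains the vacuum, it equals the vacuum by fact 2. If it contains another point with $b=0$, that point flows to the vortex, so $\Omega$ is the vortex. Otherwise $\Omega\subset\{0<B<1\}$, and fact 3 applies with $F$. In all cases $\Omega$ is one stationary state, and fact 1 gives convergence.

By fact 4, every limit set of a slightly perturbed flow lies in a small neighbourhood of one stationary state. For $k\neq k_c$, hyperbolicity implies that this neighbourhood contains only one invariant set, the continuation of that state, with the same stability. ∎

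### S3. Reduction of the field equations and proof of Theorem 1

Put $\nu=n-P/\gamma_R$ and pass to the frame rotating at $\omega$. Equation (1) becomes

$$
\begin{aligned}
\dot\psi&=-i(H-E_0)\psi-i\big(g_c|\psi|^2+\gamma_Rc\,\nu\big)\psi,\\
\dot\nu&=-\gamma_R\nu-R|\psi|^2(P/\gamma_R+\nu).
\end{aligned}
$$

The nonlinearity is smooth on $H^2\times H^2$, because $H^2(\mathbb R^2)$ is an algebra. The modulation, pump errors and disorder enter as small bounded perturbations.

**Centre manifold.** At $\varepsilon=0$, condition (a) and Agmon's bound show that the resolvent of $H$, restricted to the complement of the doublet, is uniformly bounded on a half-plane $\operatorname{Im}E\ge\gamma_c/2-\eta_1$ with $\eta_1>0$. By the Gearhart–Prüss theorem [17], the linear flow decays exponentially on that complement. This holds in $L^2$ and hence in $H^2$, the domain of $H$. The variable $\nu$ also decays.

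The centre manifold theorem [18] therefore gives a local invariant graph over $z\in\mathbb C^2$. It has any prescribed finite smoothness in $z$ and in the parameters, and it respects the symmetries.

By phase symmetry, its $\psi$ component outside the doublet is $O(\varepsilon|z|+|z|^3)$. At $\varepsilon=0$ we have $\dot z=O(|z|^3)$, so the quadratic part of $\nu$ is $-RP_0|\psi|^2/\gamma_R^2$. This gives Eq. (5), with the corresponding bound on the derivative of the remainder.

On a ball $|z|\le r_0$ independent of $\varepsilon$,

$$\tfrac{d}{dt}|z|^2\le C\varepsilon|z|^2-\operatorname{Re}\sigma_0\,|z|^4 .$$

All its orbits thus enter a ball of radius $O(\sqrt\varepsilon)$. There the rescaled flow differs from Eq. (6) by $O(\varepsilon+\eta)$ in $C^1$, and Theorem 2 applies.

Outside a Lebesgue-null set $\mathcal N$, every point with $|z|\le r_0$ therefore converges to a stable state. These states are the condensates in (ii) and (iv).

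**Orbits off the manifold.** Cut off the nonlinearity outside a small ball, and let $y$ be the displacement from the manifold. Choose a time step over which $|y|$ is at least halved. One step sends $z$ to $G(z)+O(|y|)$, where $G$ is the map on the manifold and $DG$ is as close to the identity as we wish. For an orbit $(z_j,y_j)$ define

$$\pi=\lim_{j\to\infty}G^{-j}(z_j).$$

For any $\theta>0$, a small enough cutoff makes $y_j$ and its derivative with respect to the initial data $O((1+\theta)^j2^{-j})$. The first two derivatives of $G^{-j}$, and the derivative of $z_j$, are $O((1+\theta)^j)$. The telescoping series for $\pi$ therefore converges in $C^1$, uniformly in the parameters.

Each orbit approaches the orbit through its image under $\pi$ exponentially fast. For small data it never reaches the cutoff. Stability on the manifold thus implies stability in $H^2\times H^2$. At the origin and $\varepsilon=0$, $D\pi$ is the projection onto the doublet.

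**Random seeds.** For $\psi(0)=0$, the reservoir relaxes into the domain of $\pi$ after a fixed time $t_0$. Consider the $C^1$ map

$$\Pi:\ \psi(0)\mapsto\pi\big(\psi(t_0),\nu(t_0)\big).$$

It sends $0$ to $0$. Its derivative there is onto $\mathbb C^2$, because the linear Schrödinger propagator is invertible and $D\pi$ is close to the projection. So $\Pi$ is a submersion on a ball $\|\psi(0)\|<\delta$, and its image contains a ball around $0$. Both radii can be taken independent of $\varepsilon$.

Near any seed, choose four real directions on which $D\Pi$ is invertible. They can be taken in the Cameron–Martin space of the Gaussian law, since that space is dense. Conditional on the other coordinates, these four have a density. Fubini's theorem and a countable cover show that $\Pi^{-1}(\mathcal N)$ has probability zero.

The basin of each stable state has an open, nonempty preimage, which has positive probability. This proves (iii), (iv) and their robustness.

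**The core.** The pump (3) is invariant under rotation by $\pi/\ell$. This rotation, combined with $\psi\to-\psi$, fixes the doublet pointwise. It therefore fixes the manifold pointwise, so each condensate contains only angular harmonics that are odd multiples of $\ell$.

By elliptic regularity the condensate is smooth, and after rescaling it converges locally with all derivatives to its two-mode form. Its Taylor series thus begins with

$$r^\ell\big(a'e^{i\ell\varphi}+b'e^{-i\ell\varphi}\big),$$

where $|a'|:|b'|$ tends to $|a|:|b|$. The origin is an isolated zero, of charge $\ell$ when $|a|>|b|$ and $-\ell$ when $|a|<|b|$. This completes (ii) and (iv). ∎

### S4. Proof of Proposition 2

Let $\phi_t$ be the flow of Eq. (6), and let $L_t(a,b)=e^t(a-\sigma ktb,\,b)$ be its linear part. Since the nonlinearity is cubic, $\Lambda=\lim_{t\to\infty}L_t\phi_{-t}$ converges locally in $C^1$ on the unstable set of the vacuum. It maps this set diffeomorphically onto $\mathbb C^2$ and conjugates $\phi_t$ to $L_t$. It also preserves $\{b=0\}$ and differs from the identity at cubic order.

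Modulo phase, the linear orbits with $b\neq0$ are labelled by $\zeta=a/b+\sigma k\ln|b|$. Those that lead to the opposite vortex form an open set $U$ of labels.

The set $U$ is bounded. Indeed, every orbit crosses the unit sphere, and crossings with small $|b|$ lie in the basin of the prescribed vortex.

It is nonempty for small $k$. At $k=0$ the axis $a=0$ connects the vacuum to the stable opposite vortex, and such a connection persists.

On seeds smaller than $\Delta\ln(1/\Delta)$, the map $\Lambda$ changes the Gaussian density by a factor $1+o(1)$. Larger seeds have negligible probability. Given $v=|b|^2/\Delta^2$, the ratio $w=a/b$ has density $(v/\pi)e^{-v|w|^2}$. The required probability is therefore, to the stated accuracy,

$$\int_U d^2\zeta\int_0^\infty\frac v\pi\exp\Big(-v-v\big|\zeta-\sigma k\ln(\Delta\sqrt v)\big|^2\Big)dv .$$

The range $v>\ln^2(1/\Delta)$ is negligible. On the rest, rescale $v$ by $|\sigma k|^2\ln^2(1/\Delta)$ and use dominated convergence. The result is $[C+o(1)]/\ln^4(1/\Delta)$, with

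$$C=\frac{\operatorname{area}(U)}{\pi|\sigma k|^4}.\qquad∎$$
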